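\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Inverse scattering and the classification of soliton solutions for the matrix modified Korteweg--de Vries equation on an arbitrary constant background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inverse scattering is developed for the focusing and defocusing $p\times q$ matrix modified Korteweg--de Vries (mmKdV) equation with nonzero boundary values $Q_\pm$ of arbitrary rank and arbitrary singular values. The potential approaches its limits exponentially, at any rate, and nothing is assumed about the zeros of the scattering coefficients. In the direct problem, local Jost functions and triangular factorizations replace the uniformization variable. In the inverse problem, under the condition that $QQ^\dagger$ and $Q^\dagger Q$ have equal limits at the two ends, we prove that $Q_+$, one $q\times p$ reflection coefficient at large real values of the spectral parameter, and finitely many norming data determine the potential through a generalized Riemann--Hilbert problem. In the reflectionless case the condition on the limits is shown to be automatic, and all potentials are classified by an explicit bijection. Poles of any order and rank are allowed, also on the continuous spectrum and at branch points, and the regularity condition in the defocusing case is exact. Each of these potentials generates an explicit global solution. Finally, matrix forms of the trace formula and the theta condition are derived, and the boundary values that can be joined by solitons are determined.
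\end{abstract}

\noindent\textbf{Keywords:} matrix modified Korteweg--de Vries equation; nonzero boundary conditions; generalized Riemann--Hilbert problem; reflectionless potentials; soliton solutions.

\section{Introduction}
Since the work of Gardner, Greene, Kruskal and Miura \cite{GGKM}, the inverse scattering transform (IST) has been the main tool for integrable wave equations. A basic example is the modified KdV equation $u_t+u_{xxx}-6\epsilon u^2u_x=0$ \cite{Wadati}, which is focusing for $\epsilon=-1$ and defocusing for $\epsilon=1$. This work concerns its matrix version \cite{TW}
\begin{equation}\label{mkdv}
Q_t+Q_{xxx}-3\epsilon\left(Q_xQ^\dagger Q+QQ^\dagger Q_x\right)=0,\qquad Q(x,t)\in\C^{p\times q},
\end{equation}
with the nonzero boundary conditions (NZBCs) $Q\to Q_\pm$ as $x\to\pm\infty$.

For scalar equations the IST with NZBCs is well developed \cite{FT,BK,ZY}, and Bilman and Miller \cite{BM} showed how to admit arbitrary spectral singularities. Yang, Tian and Li \cite{YTL} studied Eq.~\eqref{mkdv} under the constraints
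\begin{equation}\label{old}
p=q,\qquad Q=Q^T,\qquad Q_\pm Q_\pm^\dagger=Q_\pm^\dagger Q_\pm=k_0^2I .
\end{equation}
They formulated a Riemann--Hilbert (RH) problem, derived the focusing reflectionless solutions with simple poles, and gave a theta condition for $\det Q_\pm$. The same constraint on $Q_\pm$ is used for the square matrix nonlinear Schr\"odinger (NLS) equation in \cite{IUW,PDLH} and recently in \cite{GI}. Vector equations are treated in \cite{PAB,PBT,BKP,LSG,ZZZ}, and non-parallel boundary values of the defocusing Manakov system in \cite{ABP}. In all these works the background has one nonzero singular value, so that the spectral plane can be uniformized. The real matrix mKdV equation with NZBCs is the subject of \cite{Real}, whose text was not available to us. On more general backgrounds, Darboux transformations give many solutions \cite{Ts,SSR}, but they do not by themselves show that every reflectionless potential has been found.

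The purpose of this work is to remove the constraints \eqref{old}, together with all assumptions on the discrete spectrum. Let $\cE$ be the class of continuous $Q:\R\to\C^{p\times q}$ such that
\begin{equation}\label{decay}
Q(x)-Q_\pm=O(e^{-\delta|x|}),\qquad x\to\pm\infty,
\end{equation}
for some matrices $Q_\pm$ and some $\delta>0$. We call $Q\in\cE$ \emph{balanced} if
\begin{equation}\label{bal}
Q_-Q_-^\dagger=Q_+Q_+^\dagger,\qquad Q_-^\dagger Q_-=Q_+^\dagger Q_+ .
\end{equation}
This puts no restriction on $Q_+$. For balanced potentials we show that a single reflection coefficient fixes all the jumps of the RH problem, however many branch points there are (Theorems \ref{rigid} and \ref{rhp}). Without assuming Eq.~\eqref{bal}, we classify all reflectionless potentials in $\cE$ and solve Eq.~\eqref{mkdv} globally for them (Theorem \ref{class}). The decay \eqref{decay} is stronger than the $L^1$ condition used for the direct problem in \cite{YTL}; see Remark \ref{sharp}.

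Several tools are borrowed. Triangular factorization and unipotent data at poles go back to Shabat \cite{Sh} and to Beals and Coifman \cite{BC}. Lemma \ref{frames} is the conjugation lemma of stability theory \cite{MZ}. We also use the dressing argument of \cite{ZS} and a vanishing lemma in the manner of \cite{Zhou}. The main new step is the continuation past successive branch points in the proof of Theorem \ref{rigid}.

The work is organized as follows. Section 2 treats the direct problem. Section 3 treats the inverse problem and the reflectionless case. Section 4 makes the soliton data explicit for particular backgrounds, and Section 5 contains conclusions. The trace formula and the theta condition are given in the appendix.

\section{Direct scattering problem with NZBCs}
\subsection{Lax pairs}
Put $n=p+q$, $\sigma=\diag(I_p,-I_q)$ and $J=\diag(I_p,-\epsilon I_q)$. Eq.~\eqref{mkdv} is the compatibility condition of $\varphi_x=M\varphi$ and $\varphi_t=N\varphi$, where
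\begin{equation}\label{lax}
\begin{gathered}
M=-ik\sigma+U,\qquad U=\begin{pmatrix}0&Q\\ \epsilon Q^\dagger&0\end{pmatrix},\\
N=-4ik^3\sigma+4k^2U-2ik(U^2+U_x)\sigma-U_{xx}+2U^3+[U_x,U].
\end{gathered}
\end{equation}
An asterisk denotes complex conjugation, and $X^\sharp(k)=X(k^*)^\dagger$. Let $\Phi(x,k)$ solve $\Phi_x=M\Phi$ with $\Phi(0,k)=I$. It is entire in $k$, and $M^\sharp J=-JM$ gives $\Phi^\sharp J\Phi=J$.

The matrix $H_\pm=\diag(Q_\pm Q_\pm^\dagger,Q_\pm^\dagger Q_\pm)$ commutes with $\sigma$ and $U_\pm$, and Eq.~\eqref{bal} says that $H_+=H_-$. The limiting Lax matrices satisfy
\begin{equation}\label{lim}
M_\pm=-ik\sigma+U_\pm,\qquad M_\pm^2=-(k^2-\epsilon H_\pm),\qquad N_\pm=(4k^2+2\epsilon H_\pm)M_\pm .
\end{equation}
(The factor $\epsilon$ in $N_\pm$ is missing in \cite{YTL}.)

\subsection{Branch points and spectral projections}
For $s\ge0$ let $\Pi_s^\pm$ be the orthogonal projection onto $\ker(H_\pm-s^2)$. We call $s$ a \emph{channel} if one of these projections is nonzero. Put $\lambda_s^2=k^2-\epsilon s^2$ and
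\[
\Gamma_s=\{k:\lambda_s\in\R\}=\begin{cases}\R\setminus(-s,s),&\epsilon=1,\\ \R\cup[-is,is],&\epsilon=-1.\end{cases}
\]
A channel $s$ is \emph{open} at $k$ if $k\in\Gamma_s$, and \emph{closed} otherwise. The continuous spectrum $\Gamma$ is the union of the sets $\Gamma_s$ over all channels.

For $\kappa\in\C$ and $\gamma\in\R$, let $e_\gamma^\pm(k)$ be the Riesz projection of $M_\pm(k)$ for the eigenvalues whose real part at $k=\kappa$ is $\gamma$. It is holomorphic near $\kappa$. Since $2(\im\lambda_s)^2=|\lambda_s^2|-\re\lambda_s^2$, different closed channels have different nonzero values of $|\im\lambda_s|$. Hence
\begin{equation}\label{proj}
e_0^\pm=\sum_{s\text{ open at }\kappa}\Pi_s^\pm,\qquad
e^\pm_{\im\lambda_s(\kappa)}=\tfrac12\left(I+i\lambda_s^{-1}M_\pm\right)\Pi_s^\pm ,
\end{equation}
where in the second formula $s$ is closed and $\lambda_s$ is either branch. All other $e^\pm_\gamma$ vanish. We write $e^\pm_{>\eta}=\sum_{\gamma>\eta}e^\pm_\gamma$, and similarly $e^\pm_{<\eta}$.

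Let $\cG_\kappa$ be the group of germs at $\kappa$ of holomorphic $n\times n$ matrices that are invertible at $\kappa$. With $X$ running over meromorphic germs, define the unipotent groups
\[
\cN_\kappa^+=\Big\{I+\sum_{\gamma<\gamma'}e^+_\gamma Xe^+_{\gamma'}\Big\},\qquad
\cN_\kappa^-=\Big\{I+\sum_{\gamma>\gamma'}e^-_\gamma Xe^-_{\gamma'}\Big\}.
\]
Three elementary properties will be used.
\begin{itemize}
\item If $K\in\cN^\pm_\kappa$, then $e^{xM_\pm}Ke^{-xM_\pm}\to I$ exponentially as $x\to\pm\infty$, uniformly on a small circle around $\kappa$.
\item An element of $\cN_\kappa^\pm$ belongs to $\cN^\pm_{\kappa'}$ for all $\kappa'$ near $\kappa$, since the ordered decomposition at $\kappa'$ refines that at $\kappa$.
\item The map $X\mapsto JX^\sharp J$ takes $e^\pm_\gamma$ at $\kappa$ to $e^\pm_{-\gamma}$ at $\kappa^*$, and therefore takes $\cN^\pm_\kappa$ to $\cN^\pm_{\kappa^*}$.
\end{itemize}

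\subsection{Jost functions and their analyticity}
A germ $F_\pm\in\cG_\kappa$ is called a \emph{Jost frame} at $\kappa$ if, for some $\theta>0$ and uniformly for $k$ near $\kappa$,
\[
D_\pm(x,k):=\Phi(x,k)F_\pm(k)e^{-xM_\pm}=I+O(e^{-\theta|x|}),\qquad x\to\pm\infty .
\]
It is then a Jost frame at all nearby points as well.

\begin{lem}\label{frames}
For $Q\in\cE$, Jost frames exist at every $\kappa\in\C$. Any two of the same sign differ by a holomorphic right factor from $\cN_\kappa^\pm$.
\end{lem}
\begin{proof}
We treat the upper sign. Let $\mathcal A(k)=[M_+(k),\cdot\,]$. Choose $\theta\in(0,\delta)$ so that no eigenvalue of $\mathcal A(\kappa)$ has real part $-\theta$, and let $\mathcal P(k)$ be the Riesz projection for the eigenvalues with real part less than $-\theta$. Consider
\[
D(x)=I+\int_{x_0}^x e^{(x-y)\mathcal A}\mathcal P\big[(U-U_+)D\big](y)\,dy-\int_x^\infty e^{(x-y)\mathcal A}(1-\mathcal P)\big[(U-U_+)D\big](y)\,dy .
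\]
Near $\kappa$ both kernels are $O(e^{-\theta(x-y)})$ on their ranges of integration. The integrals are therefore $O(e^{-\theta x}e^{(\theta-\delta)x_0}\|D\|_\infty)$. For large $x_0$, iteration in $L^\infty(x_0,\infty)$ gives a solution $D=I+O(e^{-\theta x})$, holomorphic in $k$. It satisfies $D_x=MD-DM_+$, so $F_+=\Phi^{-1}De^{xM_+}$ is a Jost frame.

If $F_+K$ is another frame, then $e^{xM_+}(K-I)e^{-xM_+}=O(e^{-\theta' x})$ with some $\theta'>0$. For $\gamma\ge\gamma'$ and $k$ close to $\kappa$, this gives $e_\gamma^+(K-I)e^+_{\gamma'}=O(e^{-\theta' x/2})$. These blocks do not depend on $x$, so they vanish.
\end{proof}

\subsection{Scattering matrix and asymptotic behavior}
The local transfer matrix is $T=F_+^{-1}F_-$. Where all channels are open, the frames are unique. This is the case for real $k$ with $|k|\ge R$, where $R$ denotes a sufficiently large number. For these $k$ the matrices $D_\pm$ and $T$ are $J$-unitary.

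For $|k|\ge R$ take $\lambda_s=k+O(1/k)$, and put
\[
\Lambda_\pm=\sum_s\lambda_s\Pi^\pm_s,\qquad E_\pm=I-i\sigma U_\pm(k+\Lambda_\pm)^{-1},\qquad \Sigma_\pm=iM_\pm\Lambda_\pm^{-1}.
\]
Direct calculation gives
\begin{equation}\label{E}
\Sigma_\pm=E_\pm\sigma E_\pm^{-1},\qquad \Sigma_\pm^\sharp J=J\Sigma_\pm,\qquad E_\pm^{-1}=(k+\Lambda_\pm)(2\Lambda_\pm)^{-1}JE_\pm^\sharp J .
\end{equation}
For real $|k|\ge R$, the scattering matrix and the reflection coefficient are
\[
S=E_+^{-1}TE_-=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad \rho=ba^{-1}.
\]
Under the constraints \eqref{old} they are those of \cite{YTL}. Let $c$ be the lower right block of $S^{-1}$. Split $\mu_\pm=D_\pm E_\pm=(\mu_{\pm1},\mu_{\pm2})$ into $p$ and $q$ columns, and put
\begin{equation}\label{W}
W(x,k)=\mu_+e^{-ix\Lambda_+\sigma}\begin{pmatrix}I&0\\ \rho&I\end{pmatrix}e^{ix\Lambda_+\sigma}.
\end{equation}

\begin{lem}\label{large}
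Let $Q\in\cE$ and $\Omega=\{|k|\ge R,\ \im k\ge0\}$. The functions $a$, $c$ and $W(x,\cdot)$ extend continuously to $\Omega$ and holomorphically to its interior, and they tend to $I$ as $k\to\infty$ in $\Omega$. Moreover $S,T\to I$ along the real axis.
\end{lem}
\begin{proof}
We have
\[
\mu_\pm(x)=E_\pm+\int_{\pm\infty}^xE_\pm e^{-i(x-y)\Lambda_\pm\sigma}E_\pm^{-1}(U(y)-U_\pm)\mu_\pm(y)e^{i(x-y)\Lambda_\pm\sigma}\,dy .
\]
The equations for $\mu_{-1}$ and $\mu_{+2}$ contain only the exponentials $e^{i(\lambda_s\pm\lambda_{s'})|x-y|}$. For large $R$ these are bounded in $\Omega$ by $e^{\delta|x-y|/2}$. By Eq.~\eqref{decay}, the Neumann series converge uniformly in $\Omega$ for each $x$.

As $k\to\infty$, dominated convergence lets us replace $E_\pm$ by $I$ and $\lambda_s$ by $k$ in each term. Since $U-U_\pm$ is off-diagonal, each term after the first then contains a factor $e^{2ik|y-y'|}$, and it tends to zero by the Riemann--Lebesgue lemma. Thus $(\mu_{-1},\mu_{+2})\to I$ in $\Omega$. Likewise $(\mu_{+1},\mu_{-2})\to I$ in the conjugate region.

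At $x=0$ we have $S=\mu_+^{-1}\mu_-$ and $\mu_\pm^{-1}=(k+\Lambda_\pm)(2\Lambda_\pm)^{-1}J\mu_\pm^\sharp J$. So $a$ and $c$ are expressed through $\mu_{+1}^\sharp J\mu_{-1}$ and $\mu_{-2}^\sharp J\mu_{+2}$, which proves the claims on $a,c,S,T$. Finally,
\[
W=\big(\mu_{-1}e^{-ix(\Lambda_{-}-k)_{11}}a^{-1}e^{ix(\Lambda_{+}-k)_{11}},\ \mu_{+2}\big),
\]
which proves the claim on $W$.
\end{proof}

\subsection{Discrete spectrum and norming data}
We look for a factorization into meromorphic germs at $\kappa$,
\begin{equation}\label{gauss}
T=C_\kappa^{-1}\,d\,L,\qquad C_\kappa\in\cN_\kappa^+,\quad L\in\cN_\kappa^-,\quad d\,e_\gamma^-=e_\gamma^+d\ \text{ for all }\gamma .
\end{equation}
By block Gaussian elimination, it exists if and only if $e_\gamma^+$ and $e^-_\gamma$ have equal ranks for all $\gamma$ and none of the \emph{corner minors}
\begin{equation}\label{minor}
\det\big(e^+_{>\eta}T:\ \ran e^-_{>\eta}\to\ran e^+_{>\eta}\big),
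\end{equation}
taken in holomorphic bases, vanishes identically. It is then unique.

\begin{prop}
If $Q$ is balanced, the factorization \eqref{gauss} exists at every $\kappa\in\C$.
\end{prop}
\begin{proof}
The ranks agree by Eq.~\eqref{proj}, because $H_+=H_-$. Suppose that $\eta$ is not the real part of an eigenvalue of $M_+(k)$. Then the minor \eqref{minor} vanishes at $k$ exactly when $\varphi_x=M\varphi$ has a nonzero solution with $e^{-\eta x}\varphi$ bounded on $\R$. Call $k$ exceptional if this happens for some such $\eta$.

In $\C\setminus\Gamma$ the exceptional set is locally the zero set of a holomorphic function. At nonreal points close to a large real point, the minors in the bases $E_\pm$ are principal minors of $S$, and they are nonzero by Lemma \ref{large}. Every component of $\C\setminus\Gamma$ contains such points. So the exceptional set is discrete in $\C\setminus\Gamma$, and no corner minor vanishes identically near any $\kappa\in\C$.
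\end{proof}

For balanced $Q$, Lemma \ref{frames} shows that the germ and the coset
\[
m_\kappa=F_+C_\kappa^{-1},\qquad C_\kappa\cG_\kappa=m_\kappa^{-1}\cG_\kappa
\]
do not depend on the frames. We call the cosets the \emph{norming data} of $Q$, and $\cZ=\{\kappa:C_\kappa\notin\cG_\kappa\}$ its \emph{discrete spectrum}. As in the vector case \cite{PAB}, points of $\cZ$ need not be $L^2$ eigenvalues.

The map $X\mapsto J(X^\sharp)^{-1}J$ carries frames and factorizations at $\kappa$ to those at $\kappa^*$. This gives the symmetry
\begin{equation}\label{sym}
m_{\kappa^*}^\sharp Jm_\kappa=J .
\end{equation}
By uniqueness, the germs $\Phi\, m_\kappa e^{-xM_+}$ with $\kappa\notin\Gamma$ form one meromorphic function $m(x,k)$ on $\C\setminus\Gamma$.

\begin{prop}\label{finite}
If $Q$ is balanced, then $m(x,k)\to I$ as $k\to\infty$, and $\cZ$ is finite.
\end{prop}
\begin{proof}
Just above a large real point, the last $q$ columns of $E_\pm$ belong to the eigenvalues with negative real part. The factorization \eqref{gauss} is then obtained by writing
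\[
S=\begin{pmatrix}I&0\\ \rho&I\end{pmatrix}\begin{pmatrix}a&0\\0&c^{-1}\end{pmatrix}\begin{pmatrix}I&a^{-1}\bar b\\0&I\end{pmatrix}
\]
and factorizing the middle matrix with respect to the channels. Its left unipotent factor $A$ commutes with $\sigma$. The entries of $A$ are rational functions of those of $a$ and $c$, and $A=I$ when $a=I$, $c=I$. Thus
\[
mE_+=We^{-ix(\Lambda_+-k)\sigma}Ae^{ix(\Lambda_+-k)\sigma}.
\]
By Lemma \ref{large} and the identity theorem, this holds in the interior of $\Omega$ for large $R$. There $m$ is holomorphic and tends to $I$. Eq.~\eqref{sym} gives the same in the lower half-plane. Since $C_\kappa=I$ at large real points, $\cZ$ is bounded.

Near any $\kappa$, one matrix $T$ serves for all $\kappa'$, and the projections \eqref{proj} are meromorphic in $\sqrt{k-\kappa}$. So the $C_{\kappa'}$ are germs of finitely many functions meromorphic in $\sqrt{k-\kappa}$. These have no poles in a small punctured neighborhood of $\kappa$. Hence $\cZ$ has no accumulation point.
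\end{proof}

\section{Inverse scattering problem with NZBCs}
\subsection{The generalized Riemann--Hilbert problem}
With several channels, the matrix $A$ above contributes to the jump of $m$, and the form of the jump changes at each branch point. The next theorem shows that all of this is already encoded in $\rho$.

\begin{thm}\label{rigid}
Let $Q$ be balanced. Let $\tilde Q\in\cE$ satisfy $\tilde Q_+=Q_+$ and $\tilde\rho(k)=\rho(k)$ for all real $k$ with $|k|$ large. Then $\tilde Q$ is balanced, and there is a rational matrix $Y(k)$ with $Y(\infty)=I$ such that $\tilde m_\kappa=Ym_\kappa$ for every $\kappa\in\C$.
\end{thm}
\begin{proof}
In this proof the channels and $\Gamma$ refer to $Q$ and $\tilde Q$ together.

\emph{Step 1: local continuation.} Call $\kappa$ \emph{good} if $\tilde T$ has a factorization \eqref{gauss} at $\kappa$. At a good point put $Y=\tilde F_+\tilde C_\kappa^{-1}C_\kappa F_+^{-1}$ and $Z=\tilde d^{-1}d$. These germs do not depend on the frames, and
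\begin{equation}\label{link}
\tilde F_+^{-1}YF_+\in\cN_\kappa^+,\qquad \tilde F_-^{-1}YF_-\in Z\cN_\kappa^-,\qquad Ze^-_\gamma=\tilde e_\gamma^-Z\ \text{ for all }\gamma .
\end{equation}
Conversely, suppose that invertible meromorphic germs $Y,Z$ satisfy Eq.~\eqref{link}, with the first two matrices equal to $K$ and $ZL'$. Then
\[
\tilde T=(KC_\kappa^{-1})(dZ^{-1})(ZLL'^{-1}Z^{-1}).
\]
So $\kappa$ is good, and $Y,Z$ are the germs just defined. Introduce
\[
\Delta_s=ZM_-\Pi_s^--\tilde M_-\tilde\Pi_s^-Z .
\]
We need two facts.

(a) \emph{A limit $\kappa$ of good points having the same open channels as $\kappa$ is good.} Indeed, by Eq.~\eqref{proj} such nearby points have the same projections and corner minors as $\kappa$.

(b) \emph{Let $\kappa$ be good and $\kappa'$ close to $\kappa$. If $\Delta_s=0$ for every $s$ that is open at $\kappa$ and closed at $\kappa'$, then $\kappa'$ is good, with the same $Y$ and $Z$.} Indeed, since $(M_-\Pi_s^-)^2=-\lambda_s^2\Pi_s^-$, the relation $\Delta_s=0$ implies $Z\Pi_s^-=\tilde\Pi_s^-Z$. By Eq.~\eqref{proj}, $Z$ then intertwines the projections at $\kappa'$, so Eq.~\eqref{link} holds there.

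\emph{Step 2: the starting identity.} Large real points are good, with $Y=\tilde F_+F_+^{-1}$ and $Z=\tilde T^{-1}T$. The equality $\tilde\rho=\rho$ says that $Z$ maps the $+1$ eigenspace of $\Sigma_-$ onto that of $\tilde\Sigma_-$. The $-1$ eigenspaces are the $J$-orthogonal complements of these, and $Z$ is $J$-unitary. Hence $Z\Sigma_-=\tilde\Sigma_-Z$, that is,
\begin{equation}\label{mono}
\sum_s\lambda_s^{-1}\Delta_s=0 .
\end{equation}

\emph{Step 3: passing the branch points.} Let $\epsilon=1$, and move inward along $\Gamma$ from $+\infty$. By (a) and (b), $Y$ and $Z$ continue meromorphically up to and including the first branch point $k=s>0$. Eq.~\eqref{mono} continues with them. A small loop around this point changes the sign of $\lambda_s$ and changes nothing else in Eq.~\eqref{mono}. Therefore $\Delta_s=0$.

Now (b) carries $Y$ and $Z$ past the branch point, and the argument can be repeated. After finitely many steps, $\Delta_s=0$ for all $s>0$. Then $\Delta_0=0$ by Eq.~\eqref{mono}. In this way all of $\Gamma\cap[0,\infty)$ is reached, and by the identity theorem every $\Delta_s$ vanishes along the whole path. The negative half-line is treated in the same way.

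Let $\epsilon=-1$. All channels are open on $\R$, so all real points are good and $Z$ is holomorphic near $\R$. With positive square roots, Eq.~\eqref{mono} reads
\[
k^{-1}\Delta_0\pm\sum_{s>0}(k^2+s^2)^{-1/2}\Delta_s=0\qquad\text{for large }\pm k .
\]
Both identities continue along $\R$, and their sum gives $\Delta_0=0$. By (b) we may leave the real axis at $0$ and move up or down the imaginary axis. At each branch point $\pm is$, the loop argument gives $\Delta_s=0$, and (b) lets us go on.

For either sign of $\epsilon$, every point of $\Gamma$ is thus good, with all $\Delta_s=0$. By (b), a neighborhood of $\Gamma$ is good. By (a) and (b), the good points form an open, closed and nonempty subset of each component of $\C\setminus\Gamma$. So all points are good, and the local germs form meromorphic functions $Y,Z$ on $\C$. Moreover
\begin{equation}\label{inter}
ZM_-=\tilde M_-Z .
\end{equation}

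\emph{Step 4: behavior at infinity.} Eqs.~\eqref{lim} and \eqref{inter} give $ZH_-=\tilde H_-Z$. Since $Z\to I$ along $\R$, we obtain $\tilde H_-=H_-=H_+$, so $\tilde Q$ is balanced.

For large real $k$, Eq.~\eqref{W} gives $Y(k)W(0,k)=\tilde W(0,k)$. This identity extends to $\Omega$, so $Y\to I$ there. The relation $Y^\sharp JY=J$ gives the same in the lower half-plane. Hence $Y$ is rational.
\end{proof}

For balanced $Q$ and for $k\notin\Gamma$ near $\kappa$, define
\[
V_\kappa(k)=m(0,k)^{-1}m_\kappa(k).
\]
Thus $V_\kappa=I$ when $\kappa\notin\Gamma$.

\begin{thm}\label{rhp}
For balanced $Q$, the matrices $V_\kappa$ depend only on $Q_+$ and on the values of $\rho$ at large real $|k|$. For each $x$, the function $m(x,\cdot)$ is the unique solution of the following generalized RH problem.
\begin{itemize}
\item Analyticity: $m$ is meromorphic in $\C\setminus\Gamma$.
\item Jump and pole conditions: for every $\kappa\in\C$, the product $m\,e^{xM_+}V_\kappa C_\kappa$ extends holomorphically to a neighborhood of $\kappa$.
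\item Asymptotic behavior: $m\to I$ as $k\to\infty$.
\end{itemize}
The potential is recovered from $U=ik\sigma+(m_x+mM_+)m^{-1}$. Consequently $Q_+$, the values of $\rho$ at large real $|k|$, and the finitely many nontrivial norming data determine $Q$.
\end{thm}
\begin{proof}
The first claim follows from Theorem \ref{rigid}, since $Y$ cancels in $V_\kappa$. Next, $m\,e^{xM_+}V_\kappa C_\kappa=\Phi F_+\in\cG_\kappa$. Together with Proposition \ref{finite}, this shows that $m$ is a solution. If $m'$ is another solution, then $m'm^{-1}$ is entire and tends to $I$, so $m'=m$. The reconstruction formula is $m_x=Mm-mM_+$.
\end{proof}

\begin{rem}
Let $Q(x,t)$ be a smooth solution of Eq.~\eqref{mkdv} with balanced initial value. Suppose that Eq.~\eqref{decay} holds with two $x$-derivatives, uniformly for $t$ in a compact interval containing $0$. Let $\Phi(x,t,k)$ solve both Lax equations with $\Phi(0,0,k)=I$. Then $D=\Phi F_\pm e^{-xM_\pm-tN_\pm}$ satisfies $D_t=ND-DN_\pm$, and Gronwall's inequality preserves the bound $D-I=O(e^{-\theta|x|})$. Hence $T(t)=e^{tN_+}Te^{-tN_-}$, and $C_\kappa$, $V_\kappa$ are conjugated by $e^{tN_+}$. So Theorem \ref{rhp} gives $Q(x,t)$ from the data at $t=0$ when $xM_+$ is replaced by
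\[
\Theta=xM_++tN_+ .
\]
\end{rem}

\begin{rem}\label{sharp}
Theorem \ref{rigid} is false if Eq.~\eqref{decay} is weakened to Schwartz decay. In the scalar defocusing case with $Q_\pm=0$, every smooth compactly supported $\rho$ with $|\rho|<1$ comes from a Schwartz potential \cite{BC}, and all these potentials have $\rho=0$ at large $|k|$.
\end{rem}

\subsection{Reconstruction formula for reflectionless potentials}
We call $Q\in\cE$ \emph{reflectionless} if $\rho(k)=0$ for all real $k$ with $|k|$ large. Nothing is assumed about $Q_-$ or about the rest of the spectrum.

Fix any $Q_+\in\C^{p\times q}$. From now on both groups $\cN_\kappa^\pm$ are formed with the projections $e_\gamma=e^+_\gamma$ of $M_+$. We write $\Sigma=\Sigma_+$. For $\epsilon=1$ we continue $\Sigma$ to the upper half-plane, where $\im\lambda_s>0$, so that $\Sigma=e_{>0}-e_{<0}$ there.

Consider a family of cosets $C_\kappa\cG_\kappa$ with $C_\kappa\in\cN^+_\kappa$ and $C_\kappa=I$ outside a finite set $\cZ=\cZ^*$. We call it \emph{admissible} if the following hold for each $\kappa\in\cZ$.
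\begin{itemize}
\item[(A1)] $B_\kappa:=C_{\kappa^*}^\sharp JC_\kappa\in\cG_\kappa$.
\item[(A2)] $C_\kappa\in L_\kappa d_\kappa\cG_\kappa$ for some $L_\kappa\in\cN_\kappa^-$ and some meromorphic germ $d_\kappa$ commuting with $M_+$.
\item[(A3)] (Only for $\epsilon=1$.) Put $G_\kappa=C^\sharp_{\kappa^*}\sigma\Sigma C_\kappa$. If $\im\kappa>0$, then $G_\kappa$ is holomorphic at $\kappa$. If $\kappa$ is real, then $-i(k-\kappa)G_\kappa(k)$ has a finite positive semidefinite limit as $k\to\kappa$ with $\im k>0$.
\end{itemize}
These conditions do not depend on the representatives. Each involves only one pair $\kappa,\kappa^*$. Section 4 shows that (A2) is automatic off $\Gamma$.

Let $\nu$ bound the orders of the poles of all $C_\kappa^{\pm1}$, and put $C_\kappa^\Theta=e^\Theta C_\kappa e^{-\Theta}$. For $\kappa,\kappa'\in\cZ$, $1\le j\le\nu$ and $1\le l\le2\nu$, define the $n\times n$ blocks
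\begin{equation}\label{K}
\mathbf K_{\kappa j,\kappa'l}=\Res_{k=\kappa'}\frac{(k-\kappa')^{l-1}}{(k-\kappa)^{j}}\,C^\Theta_{\kappa'},\qquad
(\mathbf K_0)_{\kappa'l}=\Res_{k=\kappa'}(k-\kappa')^{l-1}C^\Theta_{\kappa'} .
\end{equation}
They form a block matrix $\mathbf K$ and a block row $\mathbf K_0$.

\begin{thm}\label{class}
Let $\epsilon=\pm1$ and let $Q_+\in\C^{p\times q}$ be arbitrary.
\begin{itemize}
\item[(i)] Every reflectionless $Q\in\cE$ with right limit $Q_+$ is balanced. The norming data define a bijection from these potentials onto the admissible families.
\item[(ii)] For an admissible family, $\mathbf K\mathbf K^\dagger$ is invertible for all $(x,t)\in\R^2$. The function
\begin{equation}\label{sol}
Q(x,t)=Q_++2i\sum_{\kappa\in\cZ}(X_{\kappa1})_{12},\qquad (X_{\kappa j})=-\mathbf K_0\mathbf K^\dagger(\mathbf K\mathbf K^\dagger)^{-1},
\end{equation}
is a real-analytic solution of Eq.~\eqref{mkdv} on $\R^2$. Here the subscript $12$ denotes the upper right $p\times q$ block.
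\item[(iii)] For every $t$, the function $Q(\cdot,t)$ belongs to $\cE$ and is reflectionless, with limits independent of $t$. The potential $Q(\cdot,0)$ has right limit $Q_+$ and the given norming data.
\end{itemize}
\end{thm}
\begin{proof}
We first record the standard positivity property of the defocusing problem. Let $\epsilon=1$ and $\im k>0$. Every solution satisfies $(\varphi^\dagger\sigma\varphi)_x=2\im k\,|\varphi|^2$. Let $P$ be an involution whose eigenvectors $v_\pm$, with eigenvalues $\pm1$, are initial values of solutions decaying at $\mp\infty$. Then $\pm v_\pm^\dagger\sigma v_\pm\ge0$. For $v=v_++v_-$ this gives
\begin{equation}\label{pos}
\re(v^\dagger\sigma Pv)=v_+^\dagger\sigma v_+-v_-^\dagger\sigma v_-\ge0 .
\end{equation}
In particular this applies to $P=\Sigma$ and the constant potential.

\emph{Step 1: necessity.} Let $Q$ be reflectionless. Apply Theorem \ref{rigid} with the constant $Q_+$ as the balanced potential. It shows that $Q$ is balanced and that $m_\kappa=Y$ for one rational $Y$. So the map in (i) is defined, and it is injective by Theorem \ref{rhp}. Eqs.~\eqref{link} and \eqref{inter} become
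\begin{equation}\label{two}
Y=F_+C_\kappa^{-1}=F_-ZL,\qquad L\in\cN_\kappa^-,\qquad ZM_+=M_-Z .
\end{equation}
Since $Y^\sharp JY=J$ and $YC_\kappa\in\cG_\kappa$, condition (A1) holds at every $\kappa$, and $\cZ=\cZ^*$.

By Eq.~\eqref{bal}, $Q_-=uQ_+$ for a unitary $u$. Then $d_\kappa=Z^{-1}\diag(u,I)$ commutes with $M_+$, and $C_\kappa\cG_\kappa=Y^{-1}\cG_\kappa=L^{-1}d_\kappa\cG_\kappa$. This is (A2).

Let $\epsilon=1$. By Eq.~\eqref{two}, the inequality \eqref{pos} applies to $P=Y\Sigma Y^{-1}$ on a dense subset of the upper half-plane. A meromorphic matrix with nonnegative real part has no poles, so $i\sigma P$ is a matrix Herglotz function. At real $\kappa$, the matrix $-i(k-\kappa)\sigma P$ therefore has a positive semidefinite vertical limit. As $P$ is meromorphic in $\sqrt{k-\kappa}$, this is also the unrestricted limit. Now (A3) follows from $G_\kappa=(YC_{\kappa^*})^\sharp\,\sigma P\,(YC_\kappa)$.

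\emph{Step 2: a vanishing lemma.} Take an admissible family and fix $(x,t)$. Let $f$ be a rational row with poles in $\cZ$, such that $f(\infty)=0$ and $fC_\kappa^\Theta$ is holomorphic at each $\kappa\in\cZ$. We claim that $f=0$.

Put $y=Jf^\sharp$. Since $\Theta^\sharp J=-J\Theta$, we have $(fe^\Theta C_{\kappa^*})^\sharp=B_\kappa C_\kappa^{-1}e^{-\Theta}y$. Hence $y=e^\Theta C_\kappa v_\kappa$ with $v_\kappa$ holomorphic at $\kappa$.

If $\epsilon=-1$, then $y^\sharp y=v_{\kappa^*}^\sharp B_\kappa v_\kappa$ near $\kappa$. So $y^\sharp y$ is entire and vanishes at infinity, and $y=0$ on $\R$.

If $\epsilon=1$, put $g=y^\sharp\sigma\Sigma y$, which equals $v^\sharp_{\kappa^*}G_\kappa v_\kappa$ near $\kappa$. By (A3), $g$ is holomorphic in the upper half-plane, and $g=O(k^{-2})$ at infinity. At each real point of $\cZ$ and at each branch point,
\[
g=\frac{i\beta_\kappa}{k-\kappa}+O(|k-\kappa|^{-1/2}),\qquad\beta_\kappa\ge0 .
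\]
Integrate along $\R$, indented above these points, and take real parts. The result is
\[
\int_\R\re g\,dk+\pi\sum_\kappa\beta_\kappa=0 .
\]
By Eq.~\eqref{pos}, $\re g\ge0$ on $\R$, so $\re g=0$. Since $\sigma\Sigma\to I$, we get $y=0$ for large real $k$. The claim follows.

\emph{Step 3: solvability.} We seek
\[
D=I+\sum_{\kappa\in\cZ}\sum_{j=1}^\nu X_{\kappa j}(k-\kappa)^{-j}
\]
such that $DC_\kappa^\Theta$ is holomorphic at each $\kappa\in\cZ$. This is the linear system $(X_{\kappa j})\mathbf K=-\mathbf K_0$.

Each row of $D$ contains $n\nu|\cZ|$ unknowns. Among the row germs with a pole of order at most $\nu$ at $\kappa$, those of the form $h(C_\kappa^\Theta)^{-1}$ with $h$ holomorphic form a subspace. By the Smith normal form, its codimension is the order of the zero of $\det\big((k-\kappa)^\nu (C_\kappa^\Theta)^{-1}\big)$, which is $n\nu$. The map from the unknowns to the direct sum of these quotient spaces is injective by Step 2, and hence bijective.

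So $D$ exists and is unique, $\mathbf K$ has full row rank, and the coefficients are those in Eq.~\eqref{sol}. They are real-analytic in $(x,t)$. By Liouville's theorem, $\det D=1$. Thus $\Psi=De^\Theta$ satisfies $\Psi C_\kappa\in\cG_\kappa$ for all $\kappa$. By (A1), $DJD^\sharp=\Psi J\Psi^\sharp$ is entire, so it equals $J$.

\emph{Step 4: the Lax pair.} The rational matrices $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ have no finite poles. They are therefore the polynomial parts of $DM_+D^{-1}$ and $DN_+D^{-1}$. The first is $M=-ik\sigma+U$, where $U=U_++i[\sigma,\sum_\kappa X_{\kappa1}]$. The identity $\Psi J\Psi^\sharp=J$ shows that $U$ has the form \eqref{lax}, with $Q$ given by Eq.~\eqref{sol}.

By Eq.~\eqref{lim}, $N_+=-4ik^3\Sigma+O(1/k)$. So $\Psi_t\Psi^{-1}$ is the polynomial part of $-4ik^3P$, where $P=D\Sigma D^{-1}=\sigma+\sum_{j\ge1}P_jk^{-j}$. The relations $P_x=[M,P]$ and $P^2=I$ recursively determine the off-diagonal and diagonal blocks of $P_j$. They give
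\[
P_1=iU,\qquad P_2=\tfrac12(U^2+U_x)\sigma,\qquad P_3=\tfrac i4\left(-U_{xx}+2U^3+[U_x,U]\right).
\]
Hence $\Psi_t=N\Psi$, and $Q$ solves Eq.~\eqref{mkdv}.

\emph{Step 5: the boundary values.} As $x\to+\infty$, we have $C_\kappa^\Theta\to I$ exponentially on small circles. Thus $\mathbf K_0\to0$, and $\mathbf K$ tends to a matrix of full row rank. So $D\to I$ and $Q\to Q_+$ exponentially.

As $x\to-\infty$, condition (A2) lets us replace $C_\kappa^\Theta$ in Eq.~\eqref{K} by $e^\Theta L_\kappa e^{-\Theta}d_\kappa$, increasing $\nu$ if necessary. This does not change $D$. The new matrices tend exponentially to $d_\kappa$, and their $x$-derivatives tend to zero. We check that the limiting $\mathbf K$ has full row rank.

By (A1),
\[
(Jd_{\kappa^*}^\sharp J)(JL_{\kappa^*}^\sharp J)L_\kappa d_\kappa\in\cG_\kappa .
\]
This matrix is block triangular, so its block diagonal part $Jd^\sharp_{\kappa^*}Jd_\kappa$ lies in $\cG_\kappa$. Let $f$ be a rational row with poles in $\cZ$, with $f(\infty)=0$ and all $fd_\kappa$ holomorphic. As in Step 2, $y=Jf^\sharp=d_\kappa v_\kappa$ with $v_\kappa$ holomorphic. Since $d_\kappa$ commutes with $M_+$, both $y^\sharp Jy$ and $y^\sharp JM_+y$ are entire. They vanish at infinity and hence identically. For $\epsilon=-1$ we have $J=I$. For $\epsilon=1$ the matrix $iJM_+$ is positive definite at large $k>0$. In both cases $y=0$, which proves the rank claim.

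It follows that $D$ tends exponentially to a rational matrix $D_\infty(k)$ independent of $t$, with $D_\infty(\infty)=I$, and that $D_x\to0$. Thus $Q$ tends exponentially to a constant $Q_-$, and $M_-D_\infty=D_\infty M_+$.

For large real $k$ we now have $D_+=D$ and $D_-=DD_\infty^{-1}$. So $T=D_\infty^{-1}$ and $TM_-=M_+T$. Therefore $T\Sigma_-=\Sigma_+T$, which gives $\rho=0$. Finally, the rational matrix $Y$ of Step 1 for $Q(\cdot,0)$ equals $F_+=D(0,0,k)$ at large real $k$, hence everywhere. The norming data of $Q(\cdot,0)$ are thus $Y^{-1}\cG_\kappa=C_\kappa\cG_\kappa$. This proves (iii) and the surjectivity in (i).
\end{proof}

\section{Soliton solutions}
In this section we solve the admissibility conditions in the main cases.

\subsection{General backgrounds}
\begin{prop}\label{free}
Condition (A2) holds automatically at $\kappa\notin\Gamma$. Let $\kappa\notin\Gamma$ with $\im\kappa>0$. Then (A1) fixes the datum at $\kappa^*$ as the coset of $J(C_\kappa^\sharp)^{-1}J$. With this choice:
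\begin{itemize}
\item for $\epsilon=-1$, every $C_\kappa\in\cN_\kappa^+$ is admissible;
\item for $\epsilon=1$, the coset is admissible if and only if it has a representative in $\cN_\kappa^+$ that commutes with $\Sigma$.
\end{itemize}
\end{prop}
\begin{proof}
Use a holomorphic basis adapted to the projections $e_\gamma$. Holomorphic column operations, with a pivot of lowest order in each row, bring $C_\kappa$ to lower triangular form. This form is $L_\kappa d_\kappa$ with $d_\kappa$ block diagonal. Off $\Gamma$, the matrix $M_+$ is scalar on each block by Eq.~\eqref{proj}, which gives (A2). The claim on (A1) is immediate.

For $\epsilon=1$, write $C_\kappa=C^0(I+X)$, where $C^0\in\cN_\kappa^+$ commutes with $\Sigma$ and $X=e_{<0}Xe_{>0}$. Then
\[
G_\kappa=B_\kappa C_\kappa^{-1}\Sigma C_\kappa=B_\kappa(\Sigma-2X).
\]
So (A3) holds exactly when $X$ is holomorphic.
\end{proof}

Thus the defocusing equation has regular solitons with nonreal poles if and only if $Q_+Q_+^\dagger$ or $Q_+^\dagger Q_+$ has two distinct eigenvalues, and then poles of every order occur. For example, let $Q_+=\diag(s_1,s_2)$ with $s_1>s_2\ge0$, and let $\mathbf e_{21}$ be the $4\times4$ matrix unit. Then
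\[
C_\kappa=E_+\big(I+r(k)\,\mathbf e_{21}\big)E_+^{-1}
\]
is admissible for every $\kappa$ with $\im\kappa>0$ and every scalar principal part $r$ at $\kappa$. Simple poles of this type are the analogues of the dark--bright solitons of \cite{PAB}.

\subsection{Backgrounds proportional to a unitary matrix}
For the backgrounds of \cite{YTL}, the complete list is as follows. Here $E_+$ is continued from infinity through the upper half-plane.

\begin{prop}
Let $p=q$ and $Q_+Q_+^\dagger=k_0^2I$ with $k_0>0$. The admissible families are given by finitely many germs
\[
C_\kappa=E_+\begin{pmatrix}I&0\\ r_\kappa&I\end{pmatrix}E_+^{-1},
\]
with the following principal parts $r_\kappa$.
\begin{itemize}
\item For $\epsilon=-1$: $\im\kappa>0$, $\kappa\notin\Gamma$, and $r_\kappa$ is an arbitrary $p\times p$ principal part. The data at $\kappa^*$ are fixed by (A1).
\item For $\epsilon=1$: $\kappa\in(-k_0,k_0)$ and $r_\kappa=iQ_+^\dagger\Xi_\kappa/(k-\kappa)$, with $\Xi_\kappa$ positive semidefinite.
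\end{itemize}
\end{prop}
\begin{proof}
There is one channel. So $\cN_\kappa^+$ is trivial on $\Gamma$, and at the other points with $\im\kappa\ge0$ it has the displayed form. Proposition \ref{free} settles $\epsilon=-1$ and excludes nonreal poles for $\epsilon=1$.

On $(-k_0,k_0)$ one finds $E_+^\sharp\sigma E_+=-\beta U_+$, where $\beta=2k_0^{-2}\sqrt{k_0^2-k^2}>0$. The only possibly singular blocks of $E_+^\sharp B_\kappa E_+$ and $E_+^\sharp G_\kappa E_+$ are the upper left ones,
\[
-\beta\big(Q_+r_\kappa+r_\kappa^\sharp Q_+^\dagger\big)\qquad\text{and}\qquad\beta\big(Q_+r_\kappa-r_\kappa^\sharp Q_+^\dagger\big).
\]
Thus (A1) and (A3) together say that the pole is simple and that $-iQ_+\Res r_\kappa$ is positive semidefinite.
\end{proof}

The solitons of \cite{YTL} correspond to $\epsilon=-1$, symmetric $Q_+$, and simple poles with symmetric residues.

\section{Conclusions and discussions}
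We have studied the focusing and defocusing mmKdV equation on a constant background of arbitrary size, rank and singular values. For balanced potentials with exponential decay, one reflection coefficient and finitely many norming data determine the potential through a generalized RH problem, with no genericity assumption. In the reflectionless case the inverse problem is solved completely: the data are characterized, every potential is given by Eq.~\eqref{sol}, and the corresponding solution is global.

For $\rho\ne0$ the results are less complete. We have not characterized the functions $\rho$ that occur. The jump matrices depend on $\rho$ through analytic continuation, so no stability estimate follows. The time-dependent RH problem is justified only while the solution keeps its exponential decay. Unbalanced potentials, which are never reflectionless by Theorem \ref{class}, are not covered by Theorem \ref{rhp}.

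\appendix
\section{The trace formula and theta condition}
In \cite{YTL} these are obtained for $\det a$ and $\det Q_\pm$. For reflectionless potentials we can recover the matrices themselves. Let $\pi_s$ be the orthogonal projection onto $\mathcal H_s=\ker(Q_+Q_+^\dagger-s^2)$, and put $d_\kappa=I$ for $\kappa\notin\cZ$.

\begin{prop}
Let $Q\in\cE$ be reflectionless. Its transfer matrix at large real $k$ is the unique rational matrix $T$ with
\begin{equation}\label{trace}
T(\infty)=I,\qquad T\in d_\kappa\cG_\kappa\quad\text{for all }\kappa\in\C .
\end{equation}
For each channel $s>0$, the restriction $a_s$ of $a$ to $\mathcal H_s$ is a rational function of $z=k+\lambda_s$, and
\begin{equation}\label{theta}
Q_-=\sum_{s>0}a_s(0)^\dagger\pi_sQ_+ .
\end{equation}
\end{prop}
\begin{proof}
By Step 5 of Theorem \ref{class}, $T=D_\infty^{-1}$ and $D_\infty d_\kappa$ is holomorphic. Here $\det D_\infty=1$, and $\det d_\kappa$ is holomorphic and nonzero at $\kappa$ by (A2). This gives Eq.~\eqref{trace}. Uniqueness follows from Liouville's theorem.

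Since $TM_-=M_+T$, the matrix $T$ commutes with $H_+=H_-$, so $a$ preserves $\mathcal H_s$. For $v\in\mathcal H_s$ and $k=\frac12(z+\epsilon s^2/z)$, the identity $TE_-=E_+S$ reads
\[
T(k)\begin{pmatrix}v\\ i\epsilon Q_-^\dagger v/z\end{pmatrix}=\begin{pmatrix}a_sv\\ i\epsilon Q_+^\dagger a_sv/z\end{pmatrix}.
\]
The first row shows that $a_s$ is rational in $z$ and finite at $z=0$. Multiply the second row by $z$ and let $z\to0$, so that $T\to I$. We obtain $Q_-^\dagger v=Q_+^\dagger a_s(0)v$. Since $\pi_0Q_-=0$, Eq.~\eqref{theta} follows.
\end{proof}

\begin{prop}
For either sign of $\epsilon$, two matrices $Q_\pm$ are the limits of a reflectionless potential in $\cE$ if and only if Eq.~\eqref{bal} holds.
\end{prop}
\begin{proof}
Necessity is part of Theorem \ref{class}. Conversely, Eq.~\eqref{bal} gives $Q_-=uQ_+$ with a unitary $u$ commuting with $Q_+Q_+^\dagger$. Hence there are orthonormal systems $v_j$, $w_j$ and numbers $s_j>0$ such that
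\[
Q_+=\sum_js_jv_jw_j^\dagger,\qquad Q_-=\sum_je^{i\alpha_j}s_jv_jw_j^\dagger .
\]
The classical scalar one-solitons on a background $s$ are reflectionless and belong to $\cE$. Let $\zeta$ be the eigenvalue in the $z$-plane, with $0<\arg\zeta<\pi$. The ratio of the left limit to the right limit is $e^{-2i\arg\zeta}$ for $\epsilon=1$, $|\zeta|=s$ \cite{FT}. It is $e^{-4i\arg\zeta}$ for $\epsilon=-1$, $|\zeta|>s$ \cite{BK,YTL}. Together with the constants, these realize every phase.

Choose such a scalar potential $q_j$ with limits $e^{i\alpha_j}s_j$ and $s_j$. The scattering problem of $Q=\sum_jq_jv_jw_j^\dagger$ is a direct sum of reflectionless problems, so $Q$ is the required potential.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GGKM} C.S. Gardner, J.M. Greene, M.D. Kruskal, R.M. Miura, Method for solving the Korteweg--de Vries equation, Phys. Rev. Lett. 19 (1967) 1095--1097.
\bibitem{Wadati} M. Wadati, The modified Korteweg--de Vries equation, J. Phys. Soc. Jpn. 34 (1973) 1289--1296.
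\bibitem{TW} T. Tsuchida, M. Wadati, The coupled modified Korteweg--de Vries equations, J. Phys. Soc. Jpn. 67 (1998) 1175--1187.
\bibitem{FT} L.D. Faddeev, L.A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987.
\bibitem{BK} G. Biondini, G. Kova\v{c}i\v{c}, Inverse scattering transform for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions, J. Math. Phys. 55 (2014) 031506.
\bibitem{ZY} G. Zhang, Z. Yan, Inverse scattering transforms for the focusing and defocusing mKdV equations with nonzero boundary conditions, arXiv:1810.12150.
\bibitem{BM} D. Bilman, P.D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019) 1722--1805.
\bibitem{YTL} J.-J. Yang, S.-F. Tian, Z.-Q. Li, Inverse scattering transform and soliton solutions for the modified matrix Korteweg--de Vries equation with nonzero boundary conditions, arXiv:2005.00290.
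\bibitem{IUW} J. Ieda, M. Uchiyama, M. Wadati, Inverse scattering method for square matrix nonlinear Schr\"odinger equation under nonvanishing boundary conditions, J. Math. Phys. 48 (2007) 013507.
\bibitem{PDLH} B. Prinari, F. Demontis, S. Li, T.P. Horikis, Inverse scattering transform and soliton solutions for square matrix nonlinear Schr\"odinger equations with non-zero boundary conditions, Physica D 368 (2018) 22--49.
\bibitem{GI} V. Gerdjikov, R. Ivanov, MNLS and generalized Fourier transforms for constant boundary conditions, arXiv:2612.38020.
\bibitem{PAB} B. Prinari, M.J. Ablowitz, G. Biondini, Inverse scattering transform for the vector nonlinear Schr\"odinger equation with nonvanishing boundary conditions, J. Math. Phys. 47 (2006) 063508.
\bibitem{PBT} B. Prinari, G. Biondini, A.D. Trubatch, Inverse scattering transform for the multi-component nonlinear Schr\"odinger equation with nonzero boundary conditions, Stud. Appl. Math. 126 (2011) 245--302.
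\bibitem{BKP} G. Biondini, D. Kraus, B. Prinari, The three-component defocusing nonlinear Schr\"odinger equation with nonzero boundary conditions, Comm. Math. Phys. 348 (2016) 475--533.
\bibitem{LSG} H. Liu, J. Shen, X. Geng, Inverse scattering transformation for the $N$-component focusing nonlinear Schr\"odinger equation with nonzero boundary conditions, Lett. Math. Phys. 113 (2023) 23.
\bibitem{ZZZ} F. Zhang, K. Zhu, Y. Zhang, Inverse scattering transform for the $N$-component Gerdjikov--Ivanov equation with nonzero boundary conditions, arXiv:2611.34522.
\bibitem{ABP} A. Abeya, G. Biondini, B. Prinari, Inverse scattering transform for the defocusing Manakov system with non-parallel boundary conditions at infinity, East Asian J. Appl. Math. 12 (2022) 715--760.
\bibitem{Real} Inverse scattering transform for the real matrix modified Korteweg--de Vries equation with nonzero boundary conditions, Physica D 496 (2026) 135322, as cited in \cite{ZZZ}.
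\bibitem{Ts} T. Tsuchida, Exact solutions of multicomponent nonlinear Schr\"odinger equations under general plane-wave boundary conditions, arXiv:1308.6623.
\bibitem{SSR} A.L. Sakhnovich, L.A. Sakhnovich, I.Ya. Roitberg, Inverse Problems and Nonlinear Evolution Equations, De Gruyter, 2013.
\bibitem{Sh} A.B. Shabat, Inverse-scattering problem for a system of differential equations, Funct. Anal. Appl. 9 (1975) 244--247.
\bibitem{BC} R. Beals, R.R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984) 39--90.
\bibitem{MZ} G. M\'etivier, K. Zumbrun, Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems, Mem. Amer. Math. Soc. 175 (2005), no. 826.
\bibitem{ZS} V.E. Zakharov, A.B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, Funct. Anal. Appl. 13 (1979) 166--174.
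\bibitem{Zhou} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989) 966--986.
\end{thebibliography}
\end{document}
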